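# Asymptotic normality of S- and MM-estimators up to the sharp leverage threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression estimators that globally minimize a bounded loss, such as S- and MM-estimators, for fixed designs with $p$ parameters, $n$ observations and symmetric errors. Their asymptotic normality was known essentially when $p^3/n\to0$. We prove it for every design whose maximal leverage satisfies $\kappa\le c/\log n$, and we show that it can fail when $\kappa\le C/\log n$. For designs with $\kappa\asymp p/n$, the worst-case threshold is therefore $p\asymp n/\log n$. Under the design regularity conditions of the earlier work, we show that $p/n\to0$ suffices for S- and MM-estimators.

## 1. Introduction

### 1.1 Setting

Let $Y=X\beta_0+u$, where $X$ is a deterministic $n\times p$ matrix of rank $p=p_n$ with rows $x_i^T$. Let $\hat\beta$ be a global minimizer of

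$$\beta\mapsto\sum_{i=1}^n\rho\Big(\frac{Y_i-x_i^T\beta}{s_n}\Big).$$

The scale $s_n$ may depend on the data in any way, and $s_n\to s_0>0$ in probability. Fix a deterministic $\tau_n\to0$ with $s_n-s_0=O_P(\tau_n)$. We assume the following throughout.

**(R)** The loss $\rho$ is even, nondecreasing on $[0,\infty)$ and strictly increasing on $\{t\ge0:\rho(t)<1\}$, with $\rho(0)=0$ and $\rho(\infty)=1$. The function $\psi=\rho'$ has a Lipschitz derivative. The functions $\psi,\psi',t\psi(t),t\psi'(t)$ and, almost everywhere, $t\psi''(t)$ are bounded.

**(F)** The errors $u_i$ are i.i.d. Their density is even, nonincreasing on $[0,\infty)$, and strictly decreasing on some interval $[0,\epsilon]$.

Let $V$ be the column space of $X$, let $P$ be the orthogonal projection onto $V$, and let

$$\kappa=\max_iP_{ii}\ge p/n$$

be the maximal leverage. For a deterministic $a_n\ne0$, put

$$w=\frac{X(X^TX)^{-1}a_n}{\sqrt{a_n^T(X^TX)^{-1}a_n}},\qquad T_n=\frac{a_n^T(\hat\beta-\beta_0)}{\sqrt{a_n^T(X^TX)^{-1}a_n}},\qquad Z_n=\frac{s_0}{b}\sum_iw_i\psi(u_i/s_0),$$

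where $b=E\psi'(u_1/s_0)$. Lemma 5 shows that $b>0$. Put $\sigma^2=s_0^2E\psi^2(u_1/s_0)/b^2$.

### 1.2 Previous results

For global minimizers of a bounded loss with a fixed design, the best result I know is Smucler's [1], which builds on Davies [2]. Under design conditions X1–X5, he proves the rate $\sqrt{p/n}$ when $p\log n/n\to0$. He proves $T_n\Rightarrow N(0,\sigma^2)$ under the further condition X6, namely $\max_i\|x_i\|^2=o(n/p^2)$ [1, Theorems 4.4 and 4.5]. These conditions force $\kappa p^2\to0$, and hence $p^3/n\to0$. Both theorems require $\rho\in C^3$. This excludes Tukey's bisquare, which satisfies (R).

For convex losses, or for a suitably chosen root of the estimating equation, the conditions of Huber [3] and Yohai–Maronna [4] were weakened by Portnoy [5] to $(p\log n)^{3/2}/n\to0$ for regular designs. Mammen [6] weakened them to $\kappa n^{1/3}(\log n)^{2/3}\to0$. Both conditions require $p=o(n^{2/3})$, and neither result identifies the root with the global minimizer of a bounded loss.

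Results for larger $p$ concern other settings. The central limit theorems in [7, 8, 9] require a convex loss, and those in [8, 9] use random designs. For nonconvex losses and random designs, [10, 11] study the optimization landscape and [12] studies message passing.

### 1.3 New results

**Theorem 1 (arbitrary designs).** There is $c_0>0$, depending only on $\rho$, $s_0$ and the error law, with the following property. If $\kappa\log n\le c_0$ for all large $n$, then:

1. With probability tending to one, $\hat\beta$ exists and is unique. Moreover, $\|X(\hat\beta-\beta_0)\|=O_P(\sqrt p)$.
2. $\max_i|x_i^T(\hat\beta-\beta_0)|=O_P(\sqrt{\kappa\log n})$.
3. For every sequence $a_n$, we have $T_n=Z_n+O_P(\sqrt\kappa+\tau_n)$ and $T_n\Rightarrow N(0,\sigma^2)$.

The logarithm can be removed for regular designs. Define

$$\lambda_n(\gamma)=\max_{|S|\le\gamma n}\ \max_{v\in V,\ \|v\|=1}\ \sum_{i\in S}v_i^2,$$

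and consider two further conditions.

**(U)** $\lim_{\gamma\downarrow0}\limsup_n\lambda_n(\gamma)=0$.

**(S)** There are deterministic $\sigma_n\to s_0$ and $\eta_n\to0$ with $s_n-\sigma_n=O_P(\eta_n)$ and $\eta_n\sqrt{\kappa p}\to0$.

**Theorem 2 (regular designs).** Under (U), conclusion 1 of Theorem 1 holds. Under (U) and (S), for every sequence $a_n$, we have $T_n=Z_n+o_P(1)$ and $T_n\Rightarrow N(0,\sigma^2)$.

Condition (U) implies $\kappa\to0$, and hence $p/n\to0$, but it imposes no rate. For example, let the rows be independent, centered, isotropic and uniformly sub-Gaussian, with $p/n\to0$. Any $m$ fixed rows have singular values in $\sqrt m\pm C(\sqrt p+t)$ with probability at least $1-2e^{-t^2}$ [13, Theorem 4.6.1]. A union bound over $S$ and the Borel–Cantelli lemma give $\lambda_n(\gamma)\le C(\gamma\log(e/\gamma)+p/n)$ eventually, almost surely. So (U) holds.

Theorem 2 contains Theorems 4.4 and 4.5 of [1]. Indeed, X4 gives $\sum_i(x_i^Tz)^2\ge an$ for all unit vectors $z$. For each $\epsilon>0$, X5 gives $C_\epsilon$ with

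$$\sum_i(x_i^Tz)^21\{|x_i^Tz|>C_\epsilon\}\le\epsilon n.$$

Hence $\lambda_n(\gamma)\le(\epsilon+C_\epsilon^2\gamma)/a$, which gives (U). Conditions X4 and X6 give $\kappa p\to0$, which gives (S).

For S- and MM-estimators, (S) is automatic. Let $\rho^*$ satisfy (R) and let $0<\alpha<1$. The S-estimator minimizes over $\beta$ the quantity

$$\inf\Big\{s>0:\frac1n\sum_i\rho^*\Big(\frac{Y_i-x_i^T\beta}s\Big)\le\alpha\Big\}.$$

Call the infimum over $\beta$ the S-scale $\hat s$. The MM-estimator is $\hat\beta$ with $s_n=\hat s$. Here $s_0$ solves $E\rho^*(u_1/s_0)=\alpha$.

**Corollary 3.** If (U) holds, or if $\kappa\log n\le c_0$, then $T_n\Rightarrow N(0,\sigma^2)$ for the MM-estimator, and for the S-estimator with $\rho=\rho^*$.

Thus, for these estimators, both X6 and $p\log n/n\to0$ can be deleted from [1, Theorem 4.5]. Without (U), the condition in Theorem 1 is optimal up to the constant.

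**Theorem 4 (sharpness).** Suppose that the error density is everywhere positive. There are a constant $C$ and designs, along a sequence $n\to\infty$, satisfying $\kappa\le4p/n$ and $\kappa\log n\le C$, with the following property. For every $s_n\to s_0$ in probability, there are deterministic $a_n$ for which $T_n$ is not tight.

As in [1], the errors are assumed symmetric. No claim is made for asymmetric errors or for $p/n$ bounded away from zero.

### 1.4 Method

We condition on $|u_1|,\dots,|u_n|$. The remainder in the linear expansion of the estimator is then an odd function of independent signs, and we bound it through its discrete gradient. Symmetry, leave-one-out perturbations and Poincaré-type inequalities were used for convex losses in [7].

To identify the global minimizer in Theorem 1, we decompose vectors of $V$ using the Kadison–Singer theorem [14]. The repeated halving in that argument is standard [15], and the pigeonhole step is modeled on Karger's tree-packing argument [16]. A different structural result for Tukey-type losses appears in [17].

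## 2. Preliminaries

Constants $C,c>0$ depend only on the loss, the error law and $s_0$. We take $n$ large, and "whp" means with probability tending to one. Functions and products act coordinatewise on vectors. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. We often use

$$\|Pe_i\|\le\sqrt\kappa,\qquad |v_i|\le\sqrt\kappa\,\|v\|\quad(v\in V),\qquad \kappa\ge1/n.$$

Since $w$ is a unit vector of $V$, Lindeberg's theorem gives $Z_n\Rightarrow N(0,\sigma^2)$ whenever $\kappa\to0$.

For $s\in I_0=[s_0/2,2s_0]$, set

$$\rho_s(t)=s^2\rho(t/s),\quad \psi_s=\rho_s',\quad d_s=\psi_s',\quad\dot\psi_s=\partial_s\psi_s,\quad b_s=Ed_s(u_1).$$

By (R), $\psi_s(t)$ and $d_s(t)$ are bounded and Lipschitz in $(s,t)$, while $\dot\psi_s(t)$ is bounded and Lipschitz in $t$. The function $d_s$ is even, and $\psi_s,\dot\psi_s$ are odd.

The vector $\hat\theta=X(\hat\beta-\beta_0)$ minimizes $L_{s_n}$ on $V$, where

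$$L_s(\theta)=\sum_i\rho_s(u_i-\theta_i).$$

Also, $T_n=\langle w,\hat\theta\rangle$. Put $W_s=\|P\psi_s(u)\|+\|P\dot\psi_s(u)\|$. Independence and symmetry give

$$EW_s^2\le Cp,\qquad \sup_{s\in I_0}\|P\psi_s(u)\|\le W_{s_0}+\int_{I_0}W_s\,ds=O_P(\sqrt p).\tag{1}$$

Besides the Hoeffding, Efron–Stein, symmetrization and contraction inequalities [18], we use five known results.

**(A)** [19, Theorem 2]. Let $g$ be a function of independent uniform signs. Let $(\nabla g)_i$ be its change when sign $i$ is flipped. For $q\ge2$,

$$\|g-Eg\|_{L^q}\le C\sqrt q\,\big\|\,\|\nabla g\|\,\big\|_{L^q}.$$

In particular, if $\|\nabla g\|\le A$ everywhere, then $\Pr(|g-Eg|>CA\sqrt q)\le e^{-q}$.

**(B)** Matrix Bernstein [20]. If the $\xi_i$ are independent and centered, with $|\xi_i|\le M$, then for $0<t\le M$,

$$\Pr(\|P\operatorname{diag}(\xi)P\|>t)\le2p\exp\big(-t^2/(3M^2\kappa)\big).$$

**(C)** Convex concentration [18, Theorem 6.10]. For such $\xi$ and any convex 1-Lipschitz $g$, we have $\Pr(g(\xi)>Eg(\xi)+t)\le e^{-t^2/(8M^2)}$.

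**(D)** [14, Corollary 1.5]. If $\sum_iv_iv_i^T=I$ and $\|v_i\|^2\le\epsilon\le1$, the indices can be split into two parts, each with $\|\sum v_iv_i^T\|\le(2^{-1/2}+\sqrt\epsilon)^2$. Consequently, each part has $\sum v_iv_i^T\succeq\frac12(1-5\sqrt\epsilon)I$.

**(E)** [1, Lemma 5.2]. For any design with $p/n\to0$,

$$\sup_{s\in I_0,\,\theta\in V}|L_s(\theta)-EL_s(\theta)|=o_P(n).$$

Write $\phi(t)=\min(t^2,1)$ and $\Phi(v)=\sum_i\phi(v_i)$.

**Lemma 5.** There is $\mu>0$ such that, for all $s\in I_0$ and $t\in\mathbb R$,

$$b_s\ge\mu,\qquad E\rho_s(u_1-t)-E\rho_s(u_1)\ge\mu\phi(t).$$

If $p/n\to0$, then

$$\sup\{\Phi(\theta):\theta\in V,\ L_s(\theta)\le L_s(0)\text{ for some }s\in I_0\}=o_P(n).\tag{2}$$

*Proof.* A symmetric unimodal density is a mixture of uniform densities on intervals $[-A,A]$. By (F), the law of $A$ charges every subinterval of $(0,\epsilon)$. The even function $\Lambda_s(t)=E\rho_s(u_1-t)$ satisfies

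$$\Lambda_s'(t)=E\frac{\rho_s(A+t)-\rho_s(A-t)}{2A}\ge0\quad(t\ge0),\qquad \Lambda_s''(0)=b_s=E\frac{\psi_s(A)}A>0.$$

The function $b_s$ is continuous in $s$, and $\Lambda_s''$ is uniformly Lipschitz. This gives the stated bounds for small $|t|$, and monotonicity gives them for all $t$. Then (2) follows from (E). ∎

## 3. Flipping one sign

Conditionally on $|u|$, the signs of the errors are independent and uniform. Thus an odd function of $u$ has conditional mean zero. Write $u^{(i)}$ for $u$ with its $i$th sign flipped, so that $(\nabla g)_i=g(u^{(i)})-g(u)$.

Let $\chi$ be one of the following two functions:

- the identity;
- the odd *tent function* with parameter $\delta\le1$, equal to $t$ on $[0,\delta]$, to $2\delta-t$ on $[\delta,2\delta]$, and to $0$ on $[2\delta,\infty)$.

Define

$$f_s(x,t)=\psi_s(x)-\int_0^td_s(x-\chi(t'))\,dt',\qquad J_s(x,t)=f_s(-x,t)-f_s(x,t).$$

Then $f_s(-x,-t)=-f_s(x,t)$. We have $f_s(x,t)=\psi_s(x-t)$ for all $t$ in the identity case, and for $|t|\le\delta$ in the tent case. Moreover,

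$$J_s(x,t)=-2\psi_s(x)-\int_0^t\big[d_s(x+\chi(t'))-d_s(x-\chi(t'))\big]dt'.$$

In the tent case the integrand vanishes for $|t'|\ge2\delta$. So in both cases $J_s(x,t)$ is bounded and Lipschitz in $(s,t)$, and

$$|J_s(x,t)+2\psi_s(x)|\le C|t|.\tag{3}$$

Here and below, **constants do not depend on $\delta$**.

Call $\theta\in V$ a *root at $u$* if $Pf_s(u,\theta)=0$. For a convex set $B\subset V$, consider the condition

$$\sum_kd_s(\varepsilon_ku_k-\chi(\theta_k))v_k^2\ge\frac b2\|v\|^2\quad\text{for all }\varepsilon\in\{\pm1\}^n,\ \theta\in B,\ v\in V.\tag{4}$$

This condition depends only on $|u|$. Integrating along a segment shows that it implies

$$\langle f_s(\varepsilon u,\theta)-f_s(\varepsilon u,\theta'),\theta'-\theta\rangle\ge\frac b2\|\theta-\theta'\|^2\qquad(\theta,\theta'\in B).\tag{5}$$

Given $\theta\in B$, put $D=\operatorname{diag}d_s(u-\chi(\theta))$ and $J=\operatorname{diag}J_s(u,\theta)$. Let $G$ be the inverse of $PDP$ on $V$, extended by zero on $V^\perp$. Under (4), $G$ is symmetric, $G=GP$, $\|G\|\le2/b$, and $GDv=v$ for $v\in V$. Finally, put

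$$R_s=\langle w,\theta\rangle-\langle w,\psi_s(u)\rangle/b_s.$$

**Lemma 6.** Assume (4), and let $\kappa$ be smaller than a constant. Suppose that a map $\theta(\cdot)$ gives a root in $B$ at $u$ and at every $u^{(i)}$. Then there is a matrix $N$ with $\|N\|\le C\kappa$ such that, at $u$ and for every $y\in\mathbb R^n$,

$$\nabla\langle y,\theta\rangle=(J+N^T)Gy,\tag{6}$$

$$\|\nabla\langle y,\theta\rangle\|\le C\|Py\|,\qquad\|\nabla\langle y,f_s(u,\theta)\rangle\|\le C\|y\|,\tag{7}$$

$$\|\nabla R_s\|\le C\big(\|P((d_s(u)-b_s)w)\|+\|\theta w\|+\kappa\big).\tag{8}$$

*Proof.* Let $\Delta$ be the matrix with columns $\Delta^i=\theta(u^{(i)})-\theta(u)$. Apply (5) at $u^{(i)}$ and use the two root equations. This gives

$$\tfrac b2\|\Delta^i\|^2\le J_{ii}\Delta_{ii}\le C\sqrt\kappa\,\|\Delta^i\|.$$

Hence $\|\Delta^i\|^2\le C\kappa$ and $|\Delta_{ii}|\le C\kappa$. By Taylor's theorem,

$$f_s(u^{(i)},\theta+\Delta^i)-f_s(u,\theta)=(J-D\Delta+N)e_i,\tag{9}$$

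where $|N_{ki}|\le C\Delta_{ki}^2+C\kappa1\{k=i\}$. The left side of (9) is orthogonal to $V$. Multiplying by $G$ therefore gives

$$\Delta=G(J+N).$$

Let $A=\max_k\sum_i\Delta_{ki}^2$. The matrix $(\Delta_{ki}^2)$ has row sums at most $A$ and column sums at most $C\kappa$. By the Schur test,

$$\|N\|\le C(\kappa+\sqrt{\kappa A}).$$

On the other hand, row $k$ of $\Delta$ has norm at most $\|Ge_k\|\,\|J+N\|$. Thus

$$\sqrt A\le C\sqrt\kappa\,(1+\sqrt{\kappa A}).$$

For small $\kappa$ this gives $A\le C\kappa$, and so $\|N\|\le C\kappa$. Now (6) follows, and (7) follows from (6) and (9).

For (8), write

$$\nabla R_s=J(Gw-w/b_s)+(J+2\operatorname{diag}\psi_s(u))w/b_s+N^TGw.$$

In the first term, use $Gw-w/b_s=G(b_sI-D)w/b_s$ and $|D_{kk}-d_s(u_k)|\le C|\theta_k|$. Bound the second term by (3). The third has norm at most $C\kappa$. ∎

**Lemma 7.** Let $H$ be an event determined by $|u|$ on which (4) holds. Suppose that, on $H$, the map $\theta(\cdot)$ is odd, has norm at most $C\sqrt n$, and satisfies the hypotheses of Lemma 6 with conditional probability at least $1-n^{-3}$. Then $E[R_s^21_H]\le C\kappa$.

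*Proof.* Condition on $|u|$ in $H$. The squared gradient norms of $\theta_k$ and $R_s$ are always at most $Cn^2$. So the exceptional event contributes at most $C/n\le C\kappa$ to their means.

Both $\theta_k$ and $R_s$ are odd. By (A) and (7), $E(\theta_k^2\mid|u|)\le C\kappa$. By (A) and (8),

$$E(R_s^2\mid|u|)\le C\|P((d_s(u)-b_s)w)\|^2+C\kappa.$$

The first term has mean at most $C\sum_iw_i^2P_{ii}\le C\kappa$. ∎

## 4. Proof of Theorem 1: a local solution

Use the tent function with a small $\delta\le\min(1,s_0/2)$. Put $I=[s_0-\delta,s_0+\delta]$ and $B=V$. In Sections 4 and 5 we first choose $\delta$ small, and then choose $c_0\le1$ small in terms of $\delta$. By (B), the event

$$H=\{\|P\operatorname{diag}(d_{s_0}(u)-b)P\|\le\delta\}$$

holds whp. It depends only on $|u|$. For $s\in I$ and all $t$,

$$|d_s(\pm u_k-\chi(t))-d_{s_0}(u_k)|\le C\delta.$$

So on $H$, condition (4) holds for all $s\in I$.

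Consequently $-Pf_s(u,\cdot)$ is the gradient of a strongly convex function on $V$. There is a unique root $\theta(s)$, and it is odd in $u$. Put $\Psi(s)=f_s(u,\theta(s))$, which is also odd. Lemma 6 applies at every sign pattern.

By (5),

$$\|\theta(s)\|\le(2/b)\|P\psi_s(u)\|\le C\sqrt n.\tag{10}$$

Since $|f_s(x,t)-f_{s'}(x,t)|\le C|s-s'|(1+|t|)$, another application of (5) gives

$$\|\theta(s)-\theta(s')\|+\|\Psi(s)-\Psi(s')\|\le C\sqrt n\,|s-s'|.\tag{11}$$

**The maximum norm.** Let $\Gamma\subset I$ be an $n^{-2}$-net with at most $3n^2$ points. Apply (A) and (7) to each $\theta_k(s)$ with $s\in\Gamma$, taking $q=4\log n$. A union bound and (11) show that whp

$$\sup_{s\in I}\|\theta(s)\|_\infty\le C\sqrt{\kappa\log n}\le\delta.\tag{12}$$

On this event $\Psi(s)=\psi_s(u-\theta(s))$, so $\theta(s)$ is a stationary point of $L_s$ on $V$.

**Uniformity in the scale.** Condition on $|u|$ in $H$. Fix $s,s'\in I$, and put $M=\|\theta(s)-\theta(s')\|_\infty$ and $\ell=\log n$.

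Between $s$ and $s'$, the matrices $D$ and $J$ change by at most $C(|s-s'|+M)$ in norm. The same holds for $G$, because

$$G(s)-G(s')=G(s)(D(s')-D(s))G(s').$$

Thus (6) gives

$$\|\nabla\langle y,\theta(s)-\theta(s')\rangle\|\le C\|Py\|(|s-s'|+M+\kappa).\tag{13}$$

Take $y=e_k$ for each $k$ and apply (A) with $q=\ell$. Since $n^{1/\ell}=e$,

$$\|M\|_{L^\ell}\le C\sqrt{\kappa\ell}\,\big(|s-s'|+\|M\|_{L^\ell}+\kappa\big).$$

For small $c_0$ this gives $\|M\|_{L^\ell}\le|s-s'|+\kappa$. Put $T(s)=\langle w,\theta(s)\rangle$. Then (13) with $y=w$ yields

$$\|T(s)-T(s')\|_{L^q}\le C\sqrt q\,(|s-s'|+\kappa)\qquad(2\le q\le\ell).\tag{14}$$

Let $\kappa\le\tau\le\delta$. Let $\Gamma_j$ be the grid of mesh $\tau2^{-j}$ on $[s_0-\tau,s_0+\tau]$. Let $j_1\le j_2$ be the first indices at which the mesh is at most $\kappa$ and at most $1/n$, respectively. We bound the oscillation of $T$ in three steps.

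- Chain from $s_0$ through $\Gamma_0,\dots,\Gamma_{j_1}$, using (14) with $q=2$. The expected maximal increments sum to at most $C\sum_j2^{j/2}\tau2^{-j}\le C\tau$.
- Link each of the at most $5n$ points of $\Gamma_{j_2}$ to a nearest point of $\Gamma_{j_1}$. By (14) with $q=\ell$, the expected maximal increment is at most $C\kappa\sqrt\ell\le C\sqrt\kappa$.
- Between points of $\Gamma_{j_2}$, the bound (11) gives an error of at most $Cn^{-1/2}\le C\sqrt\kappa$.

Therefore

$$E\Big[1_H\sup_{|s-s_0|\le\tau}|T(s)-T(s_0)|\Big]\le C(\tau+\sqrt\kappa).$$

Lemma 7 gives $T(s_0)=Z_n+O_P(\sqrt\kappa)$. Taking $\tau=\kappa+A\tau_n$, with $A$ a large constant, we obtain

$$T(s_n)=Z_n+O_P(\sqrt\kappa+\tau_n).\tag{15}$$

By (1), (10), (12) and (15), it remains to prove that whp $\theta(s)$ is the unique global minimizer of $L_s$ for every $s\in I$.

**Remark.** Apart from $b>0$, this section used only symmetry and the bounds on $\psi,\psi',\psi'',t\psi',t\psi''$. For an even convex loss with these properties, a stationary point with positive definite Hessian is the unique minimizer. So Theorem 1 also holds for such losses. For symmetric errors, this replaces Mammen's condition by $\kappa\log n\le c_0$.

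## 5. Proof of Theorem 1: global minimality

### 5.1 A decomposition of vectors in $V$

**Lemma 8.** Suppose $\kappa\le36^{-2}$. There is a set $\mathcal D\subset V$ of at most $2n$ vectors with the following property. For $0<\delta\le1$, every $v\in V$ can be written as $v=\zeta+z$, where $\zeta$ is a linear combination of at most $C\kappa\Phi(v)/\delta^2$ elements of $\mathcal D$, and

$$z\in V,\qquad\|z\|_\infty\le\delta,\qquad\|z\|^2\le2\Phi(v).$$

*Proof.* The statement depends only on $V$, so assume $X^TX=I_p$. Then $\|x_i\|^2\le\kappa$. Let $\nu$ be the largest power of two with $\nu\kappa\le36^{-2}$.

We halve the index set repeatedly. We claim that, as long as $2^l\le\nu$, each part $S$ obtained after $l$ rounds satisfies

$$A_S:=\sum_{i\in S}x_ix_i^T\succeq2^{-l}\prod_{k=1}^l\big(1-5\sqrt{2^k\kappa}\big)I_p\succeq2^{-l-1}I_p.$$

The second inequality holds because $5\sum_{k\le l}\sqrt{2^k\kappa}\le18\sqrt{\nu\kappa}\le1/2$. For the induction step, apply (D) to the vectors $A_S^{-1/2}x_i$ with $i\in S$. Their squared norms are at most $2^{l+1}\kappa$.

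We obtain a partition into $\nu\ge c/\kappa$ parts, each with $\|A_S^{-1}\|\le2\nu$. Let $\mathcal D$ consist of the vectors $Pe_i$ and $XA_{S(i)}^{-1}x_i$, where $S(i)$ is the part containing $i$.

Let $v\in V$ and $m=\Phi(v)$. Some part $S$ has $\sum_{i\in S}\phi(v_i)\le m/\nu$. Since $v\in V$,

$$v=\sum_{i\in S}v_i\,XA_S^{-1}x_i.$$

At most $m/\nu$ terms have $|v_i|>1$. Put those terms into $\zeta$, and let $z$ be the sum of the others. The map $(t_i)_{i\in S}\mapsto\sum_{i\in S} t_iXA_S^{-1}x_i$ has squared norm $\|A_S^{-1}\|$. Hence $\|z\|^2\le2\nu\cdot m/\nu=2m$.

While some coordinate has $|z_i|>\delta$, move $(z_i/P_{ii})Pe_i$ from $z$ to $\zeta$. This lowers $\|z\|^2$ by $z_i^2/P_{ii}\ge\delta^2/\kappa$. The process therefore stops after at most $2\kappa m/\delta^2$ steps. ∎

### 5.2 A lower bound on the excess loss

Choose a constant $K\ge2$, independent of $\delta$, such that

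$$4s_0^2\Pr(|u_1|>K-1)\le\mu/2.$$

Write $[t]=\max(-K,\min(t,K))$. For $|t|\le K$, define

$$g(x,t)=\rho_{s_0}(x-t)-\rho_{s_0}(x)+\psi_{s_0}(x)t-4s_0^21\{|x|>K-1\}\phi(t).$$

By Lemma 5, $Eg(u_1,t)\ge\mu\phi(t)/2$. Write

$$g(x,t)-Eg(u_1,t)=\xi(x)t^2+h(x,t),$$

where $\xi(x)$ is $\frac12d_{s_0}(x)-4s_0^21\{|x|>K-1\}$ minus its mean. Then $\xi$ is bounded and $Eh(u_1,t)=0$. Also, $h(x,\cdot)$ is Lipschitz, with $h(x,0)=0$ and $|\partial_th(x,t)|\le Ct^2$ almost everywhere. Put $\xi_i=\xi(u_i)$. By (B), whp

$$\|P\operatorname{diag}(\xi)P\|\le\delta.\tag{16}$$

Work on the event (12). Fix $s\in I$ and $v\in V$, and put $r=u-\theta(s)$.

If $|u_i|\le K-1$, then $|r_i|\le K$, so $\rho_s(r_i-v_i)\ge\rho_s(r_i-[v_i])$. Otherwise this inequality fails by at most $4s_0^2\phi([v_i])$. Moreover,

$$\rho_s(r_i-t)-\rho_s(r_i)+\psi_s(r_i)t=t^2\int_0^1(1-t')\,d_s(r_i-t't)\,dt'.$$

Replacing $(s,r_i)$ by $(s_0,u_i)$ changes this expression by at most $C\delta t^2$. Since $\phi([t])=\phi(t)$ and $[t]^2\le K^2\phi(t)$, we obtain

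$$L_s(\theta(s)+v)-L_s(\theta(s))\ge\Big(\frac\mu2-C\delta\Big)\Phi(v)+\sum_i\xi_i[v_i]^2+\sum_ih(u_i,[v_i])-\langle\Psi(s),[v]\rangle.\tag{17}$$

We show that the last three terms are $O(\delta\Phi(v))$, uniformly in $s$ and $v$.

**Lemma 9.** Whp the following holds for every $1\le j\le2n$, every $s\in I$, and every $y=[\zeta]$ such that $\zeta$ is spanned by at most $j$ elements of $\mathcal D$:

$$\Big|\sum_i\xi_iy_i^2\Big|+\Big|\sum_ih(u_i,y_i)\Big|+|\langle\Psi(s),y\rangle|\le C\big(\|y\|\sqrt{j\log n}+1\big),\tag{18}$$

$$\|P(\xi y)\|\le C\big(\sqrt\kappa\,\|y\|+\sqrt{j\log n}\big).\tag{19}$$

*Proof.* Fix $y\in[-K,K]^n$, $s\in I$ and $q\ge2$. Outside a subset of $H$ of probability at most $Ce^{-q}$, each term on the left of (18) is at most $C\|y\|\sqrt q$ on $H$. For the first two terms this is Hoeffding's inequality. For the third, use (A), (7) and oddness.

The map $\xi\mapsto\|P(\xi y)\|$ is convex and $K$-Lipschitz, and its mean is at most $C\sqrt\kappa\|y\|$. By (C), it is at most $C(\sqrt\kappa\|y\|+\sqrt q)$ with probability at least $1-e^{-q}$.

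Now fix the span of at most $j$ elements of $\mathcal D$. Take a grid of $[-K,K]$ that contains the endpoints, has mesh at most $n^{-2}$, and has at most $Cn^2$ points. Cut the span by the hyperplanes $\{\zeta_i=t\}$, where $i\le n$ and $t$ is a grid point.

An arrangement of $k$ hyperplanes in dimension at most $j$ has at most $(2k+1)^j$ faces, and here $k\le Cn^3$. Two vectors in the same face have clipped versions within $n^{-2}$ in maximum norm. Counting the choices of the span, we see that the vectors $y$ in the statement have a deterministic $n^{-2}$-net of size at most $n^{5j}$.

Take $q=9j\log n$, and take a union bound over this net, over $s\in\Gamma$, and over $j$. The total failure probability tends to zero. All four quantities are $Cn$-Lipschitz in $y$ for the maximum norm. Together with (11), this extends the bounds to all $y$ and $s$. ∎

### 5.3 Conclusion

Work on $H$, on the events (12) and (16), and on the event of Lemma 9. Let $v\in V\setminus\{0\}$ and $m=\Phi(v)$. Write $v=\zeta+z$ as in Lemma 8, with $\zeta$ using $j$ elements of $\mathcal D$. Choose $c_0\le c\delta^4$, so that

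$$j\log n\le Cc_0m/\delta^2\le\delta^2m.$$

Put $y=[\zeta]$. Then $|[v_i]-y_i|\le|z_i|\le\delta$ and $\|[v]\|^2\le K^2m$. Hence $\|y\|\le C\sqrt m$.

It follows that the left side of (18) is at most $C\delta m$, and the left side of (19) is at most $C\delta\sqrt m$. For $j\ge1$ this uses $1\le\delta^2m$ and $\sqrt\kappa\le\delta$. For $j=0$ it is trivial, since $y=0$.

Define $e$ by $[v]=y+z+e$. Then $|e_i|\le\delta$, and $e_i=0$ whenever $|v_i|\le1$. So $\|e\|_1\le\delta m$. Using (16), $z\in V$ and $P\Psi(s)=0$, we find

$$\Big|\sum_i\xi_i[v_i]^2\Big|\le\Big|\sum_i\xi_iy_i^2\Big|+2\|P(\xi y)\|\,\|z\|+\delta\|z\|^2+C\|e\|_1\le C\delta m,$$

$$\Big|\sum_ih(u_i,[v_i])\Big|\le\Big|\sum_ih(u_i,y_i)\Big|+C\delta\big(\|[v]\|^2+\|y\|^2\big)\le C\delta m,$$

$$|\langle\Psi(s),[v]\rangle|\le|\langle\Psi(s),y\rangle|+C\|e\|_1\le C\delta m.$$

For small $\delta$, inequality (17) now gives

$$L_s(\theta(s)+v)-L_s(\theta(s))\ge\frac\mu4\Phi(v)\qquad\text{for all }s\in I,\ v\in V.$$

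Thus $\theta(s)$ is the unique global minimizer, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

In this section $\chi$ is the identity. Recall that (U) implies $p/n\le\kappa\to0$.

**The Hessian at zero.** Put $\omega_i=d_{s_0}(u_i)-b$. A unit vector $v\in V$ has at most $\gamma n$ coordinates with $v_i^2>1/(\gamma n)$. Hence

$$\Big|\sum_i\omega_iv_i^2\Big|\le C\lambda_n(\gamma)+\Big|\sum_i\omega_i\min\big(v_i^2,1/(\gamma n)\big)\Big|.$$

The function $t\mapsto\min(t^2,1/(\gamma n))$ is $2(\gamma n)^{-1/2}$-Lipschitz. Symmetrization and contraction give

$$E\|P\operatorname{diag}(\omega)P\|\le C\lambda_n(\gamma)+C\sqrt{p/(\gamma n)}.$$

Let $n\to\infty$ and then $\gamma\to0$. It follows that $H=\{\|P\operatorname{diag}(\omega)P\|\le b/4\}$ holds whp.

**Local convexity.** Fix a small $\gamma\le\min(1,s_0/2)$, and put

$$I=[s_0-\gamma,s_0+\gamma],\qquad B=\{\theta\in V:\|\theta\|\le\gamma\sqrt n\}.$$

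Each $\theta\in B$ has at most $\gamma n$ coordinates larger than $\sqrt\gamma$ in absolute value. So for $s\in I$, unit $v\in V$ and arbitrary signs,

$$\sum_i|d_s(\pm u_i-\theta_i)-d_{s_0}(u_i)|\,v_i^2\le C\big(\sqrt\gamma+\lambda_n(\gamma)\big).$$

Choose $\gamma$ so that, for large $n$, this is at most $b/4$ and $\lambda_n(\gamma)\le1/2$. Then (4) holds on $H$ for all $s\in I$.

On $H$, let $\theta(s)$ be the unique minimizer of $L_s$ over $B$. It is odd in $u$. Optimality gives $\langle\psi_s(u-\theta(s)),\theta(s)\rangle\ge0$, so (5) again yields (10).

**Global minimality.** If $\theta\in V$ and $\|\theta\|=\gamma\sqrt n$, then at most $\gamma n$ coordinates exceed $1$ in absolute value. Hence

$$\Phi(\theta)\ge(1-\lambda_n(\gamma))\gamma^2n\ge\gamma^2n/2.$$

Since $\Phi$ is nondecreasing along rays, the same bound holds outside $B$. By (2), whp $\theta(s)$ lies in the interior of $B$ and is the unique global minimizer, for all $s\in I$. Call this event $\Omega\subset H$. Together with (1) and (10), this proves the first assertion.

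**A fixed scale.** Fix $s\in I$. Use Hoeffding's inequality on a $1/2$-net of the unit sphere of $V$. This gives

$$\Pr\big(\|P\psi_s(u)\|>b\gamma\sqrt n/4\ \big|\ |u|\big)\le2\cdot5^pe^{-c\gamma^2n}\le n^{-3}.$$

One sign flip changes $\|P\psi_s(u)\|$ by at most $C$. So outside this exceptional event, (10) shows that the minimizers at $u$ and at every $u^{(i)}$ are interior points of $B$, and hence roots. Lemma 7 gives

$$\sup_{s\in I}E[R_s^21_H]\le C\kappa.\tag{20}$$

**The random scale.** On $\Omega$, the implicit function theorem gives $\partial_s\theta(s)=G\dot\psi_s(u-\theta(s))$. By (10) and the Lipschitz property of $\dot\psi_s$, we have $\|\partial_s\theta(s)\|\le CW_s$.

Put $Z(s)=\langle w,\psi_s(u)\rangle/b_s$. For almost every $s$, we have $|Z'(s)|\le CW_s$ and $EZ'(s)^2\le C$. In particular, $|\partial_sR_s|\le CW_s$ on $\Omega$.

Fix $A>0$ and let $I_n=[\sigma_n-A\eta_n,\sigma_n+A\eta_n]$, which lies in $I$ for large $n$. On $\Omega$,

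$$\sup_{s\in I_n}R_s^2\le R_{\sigma_n}^2+C\int_{I_n}|R_s|W_s\,ds.$$

By (1), (20) and Cauchy–Schwarz,

$$E\Big[1_\Omega\sup_{s\in I_n}R_s^2\Big]\le C\big(\kappa+A\eta_n\sqrt{\kappa p}\big)\to0.$$

Condition (S) therefore gives $R_{s_n}=o_P(1)$. Finally, $E\sup_{|s-s_0|\le\tau}|Z(s)-Z(s_0)|\le C\tau$, so $Z(s_n)=Z_n+o_P(1)$. Hence $T_n=Z_n+o_P(1)$. ∎

## 7. Proof of Corollary 3

Both hypotheses imply $p/n\to0$. Put

$$Q(s,\theta)=\frac1n\sum_i\rho^*\Big(\frac{u_i-\theta_i}s\Big),\qquad M_n(s)=\inf_{\theta\in V}Q(s,\theta).$$

The function $M_n$ is nonincreasing. It is locally Lipschitz because $t(\rho^*)'(t)$ is bounded. By the definition of $\hat s$, we have $M_n(s)\ge\alpha$ for $s<\hat s$ and $M_n(s)\le\alpha$ for $s>\hat s$.

By (E) and Lemma 5, $M_n(s)\to E\rho^*(u_1/s)$ in probability for $s\in I_0$. The limit is strictly decreasing in $s$. Hence $\hat s\to s_0$ in probability, and whp $M_n(\hat s)=\alpha$. On this event, the S-estimators are exactly the minimizers of $Q(\hat s,\cdot)$. This settles the case $\kappa\log n\le c_0$ by Theorem 1.

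It remains to verify (S). By bounded convergence and continuity, there are $\sigma_n\to s_0$ with $EM_n(\sigma_n)=\alpha$. Changing one error changes $M_n(s)$ by at most $1/n$. The Efron–Stein inequality gives

$$M_n(\sigma_n)=\alpha+O_P(n^{-1/2}).\tag{21}$$

Choose $t_0>0$ such that $(\rho^*)'(t_0/s_0)>0$ and the error density is positive near $t_0$. Choose a small $\eta>0$ such that

$$-\partial_s\rho^*(t/s)\ge\eta\qquad\text{whenever }|t-t_0|\le2\eta,\ |s-s_0|\le\eta.$$

By (2) and the law of large numbers, the following holds whp. Whenever $s\in I_0$ and $Q(s,\theta)\le Q(s,0)$, at least $cn$ indices satisfy both $|u_i-t_0|\le\eta$ and $|\theta_i|\le\eta$. For such $\theta$, and for $s\le s'$ in $[s_0-\eta,s_0+\eta]$, it follows that

$$Q(s',\theta)\le Q(s,\theta)-c\eta(s'-s).$$

Taking the infimum over these $\theta$ gives $M_n(s')\le M_n(s)-c\eta(s'-s)$. Together with (21), this yields $\hat s-\sigma_n=O_P(n^{-1/2})$. Since $\sqrt{\kappa p/n}\le\kappa\to0$, condition (S) holds, and Theorem 2 applies. ∎

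## 8. Proof of Theorem 4

Choose $t>1$ and $\epsilon>0$ such that, for all $s\in I_0$,

$$\rho(x/s)\ge3/4\ \text{ if }|x|\ge t-1,\qquad\rho(x/s)\le1/4\ \text{ if }|x|\le\epsilon.$$

Let $\pi=\Pr(t\le u_1\le t+\epsilon)>0$. For $k\to\infty$, set $p=\lceil k\pi^{-3k}\rceil$ and $n=4kp$.

The design has $p$ disjoint groups, each with its own parameter. In each group, $k$ observations have covariate $1$ and $3k$ observations have covariate $1/p$. Then $\kappa\le1/k=4p/n$ and $\log n\le Ck$, so $\kappa\log n\le C$.

Call a group *bad* if all $3k$ of its observations with covariate $1/p$ have errors in $[t,t+\epsilon]$. A bad group exists with probability at least $1-e^{-k}$.

For a given scale, the objective is a sum of separate functions of the groups' parameters, and each attains its minimum. Consider a bad group, with $s_n\in I_0$.

- Any parameter error of absolute value at most $p$ has loss at least $9k/4$.
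- The parameter error $tp$ has loss at most $k+3k/4=7k/4$.

Hence $\|\hat\beta-\beta_0\|_\infty>p$ whp.

For a uniformly random $a\in\{\pm1\}^p$ and any fixed $z$, we have $\Pr(|a^Tz|\ge\|z\|_\infty)\ge1/2$. To see this, condition on all signs except the one at a largest coordinate of $z$. By averaging, there is a deterministic $a_n\in\{\pm1\}^p$ with

$$\Pr\big(|a_n^T(\hat\beta-\beta_0)|>p\big)\ge1/2-o(1).$$

Since $a_n^T(X^TX)^{-1}a_n\le p$, we obtain $\Pr(|T_n|>\sqrt p)\ge1/2-o(1)$. So $T_n$ is not tight. ∎
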